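# A short proof of the spherical Hadwiger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spherical Hadwiger theorem states that every continuous rotation-invariant valuation on closed spherical convex sets is a linear combination of the spherical intrinsic volumes. We prove it from one dissection: for a polyhedral cone $C$ and a generic direction $x$, the cylinder $C+\mathbb Rx$ consists of $C$ and the shadows of its facets. Averaging over $x$ closes a single induction on the dimension. The proof needs no triangulations, signed decompositions, orthoschemes or reflections.

## 1. Introduction

### The theorem

A *cone* is a nonempty closed convex cone in $\mathbb R^d$ with apex $0$, and $\mathcal C_d$ is the set of all cones. The closed spherical convex sets are the sets $C\cap\mathbb S^{d-1}$ with $C\in\mathcal C_d$. The empty set corresponds to $\{0\}$. We topologize $\mathcal C_d$ by the Hausdorff distance between these sets, with $\{0\}$ isolated.

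A real function $\mu$ on a family of cones is a *valuation* if
$$\mu(C)+\mu(D)=\mu(C\cup D)+\mu(C\cap D)$$
whenever all four cones belong to the family. Valuations on spherical convex sets are the same as valuations on $\mathcal C_d$ with $\mu(\{0\})=0$.

We use two textbook facts [S, Chapters 2–4].

* **(F1)** The space $\mathcal C_d$ is compact (Blaschke selection). Every cone $C$ is a limit of polyhedral cones contained in it, namely those generated by finite $\varepsilon$-nets of $C\cap\mathbb S^{d-1}$.
* **(F2)** The conic intrinsic volumes $v_0,\dots,v_d$ are continuous $O(d)$-invariant valuations on $\mathcal C_d$. They satisfy $v_j(L_k)=\delta_{jk}$, where $L_k$ is any $k$-dimensional linear subspace.

The spherical intrinsic volumes are $V_j(C\cap\mathbb S^{d-1})=v_{j+1}(C)$ for $0\le j\le d-1$.

**Theorem 1.** *Let $d\ge2$. Every continuous $SO(d)$-invariant valuation $\mu$ on $\mathcal C_d$ has the unique representation*
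$$\mu=\sum_{k=0}^d\mu(L_k)\,v_k .$$
*In particular, for $n\ge1$, every continuous $SO(n+1)$-invariant valuation $\mu$ on the closed spherical convex sets in $\mathbb S^n$ has the unique representation*
$$\mu=\sum_{j=0}^n\mu(S_j)\,V_j,$$
*where $S_j$ is any great $j$-sphere.*

The second statement is the main theorem of Wang and Wu [WW]. It is the case $d=n+1$, $\mu(\{0\})=0$ of the first.

### Previous proofs

The problem is due to McMullen [GS, Problem 49]. The cases $\mathbb S^1$ and $\mathbb S^2$ are in [KR]. The general case was settled in 2026 by Knoerr and, independently, by Wang and Wu. I know of four proofs.

1. **Knoerr** [Kn1] smooths the valuation over $GL(d)$ and differentiates it in gnomonic charts. He then applies his Hadwiger theorem for measurable valuations on Euclidean polytopes [Kn2].

2. **Wang and Wu** [WW] first classify the simple valuations, those vanishing on lower-dimensional sets. They triangulate, prove a signed identity among $d+1$ simplicial cones, and average it over an apex. The facet terms vanish by induction. A second induction and a continuous extension theorem give the general case.

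3. **Lotz** [L1, §3], in a paper on monotone valuations, shortens this argument. He keeps the triangulation and the signed identity, but cancels the facet terms by reflections. For this he first proves that $SO(d)$-invariance implies $O(d)$-invariance, using the incentre dissection of a simplicial cone into $d(d-1)$ pieces.

4. **Lotz** [L2] gives an elementary proof that again uses triangulation and the incentre dissection. It iterates a signed star subdivision to obtain $d!$ signed orthoschemes, and then averages.

The last two are, to my knowledge, the simplest known proofs.

### What is new

The contribution of this paper is the proof in Section 2. Proofs 2–4 all reduce to simplicial cones and establish a signed identity for them. We replace both steps by the ordinary dissection (4) below, which holds for every full-dimensional polyhedral cone.

We also induct directly on the statement "a valuation that vanishes on subspaces is zero". After averaging, this one hypothesis removes every term of (4) except $C$ itself.

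As a result, the following are not needed:

* simplices and triangulations (proofs 1–4);
* signed identities (proofs 2–4);
* the incentre dissection and the passage from $SO(d)$ to $O(d)$ (proofs 3 and 4);
* orthoschemes (proof 4);
* a second induction and an extension theorem (proof 2).

Invariance under $O(d)$ comes out as a consequence of the theorem.

Several ideas are borrowed. Averaging over an apex, and treating an averaged facet term as a valuation one dimension lower, come from [WW]. Using induction to dispose of lower-dimensional sets and cylinders follows Klain's Euclidean proof [Kl], and appears for cones in [L2]. The dissection (4) is the conic analogue of the familiar dissection of a polytope plus a segment into the polytope and prisms over facets. No result of these papers is assumed.

Section 2 alone proves Theorem 1. Section 3 adds the version for sets in an open hemisphere. The appendix gives an independent second proof, by the maximum principle.

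## 2. The proof

Write $\mathbb R_+=[0,\infty)$, and let $dx$ be the uniform probability measure on $\mathbb S^{d-1}$. We begin with the standard additivity lemma, which proofs 2–4 also use.

**Lemma 2.** *Let $\mu$ be a valuation on the polyhedral cones in $\mathbb R^d$ that vanishes on those of dimension less than $d$. If a polyhedral cone $D$ is the union of polyhedral cones $D_1,\dots,D_m$ with pairwise disjoint interiors, then $\mu(D)=\sum_i\mu(D_i)$.*

*Proof.* Write each of $D,D_1,\dots,D_m$ as a finite intersection of half-spaces. The bounding hyperplanes cut $\mathbb R^d$ into closed $d$-dimensional cells. Cutting a cone $P$ by a hyperplane $H$ gives $\mu(P)=\mu(P\cap H^+)+\mu(P\cap H^-)$. Cutting by all the hyperplanes in turn shows that the value of each of our cones is the sum of the values of the cells it contains. Each cell in $D$ lies in exactly one $D_i$. ∎

**Proposition 3.** *Let $d\ge2$, and let $\mu$ be a bounded, Borel measurable, $SO(d)$-invariant valuation on the polyhedral cones in $\mathbb R^d$. If $\mu$ vanishes on all linear subspaces, then $\mu=0$.*

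*Proof.* Let $L$ be a subspace and $x\notin L$. The cones $L+\mathbb R_+x$ and $L-\mathbb R_+x$ are exchanged by a rotation: take the half-turn in a plane that contains the component of $x$ orthogonal to $L$ and, if $L\ne\{0\}$, a nonzero vector of $L$. Their union and intersection are subspaces. Hence
$$\mu(L+\mathbb R_+x)=0. \tag{1}$$
We now use induction on $d$.

**Step 1: the plane.** For $d=2$, every cone other than a subspace is a sector of some angle $\alpha\in[0,\pi]$, and its value $f(\alpha)$ depends only on $\alpha$. By (1), $f(0)=f(\pi)=0$. The valuation property then gives $f(\alpha+\beta)=f(\alpha)+f(\beta)$ for $\alpha+\beta\le\pi$. So for $\alpha\le\pi/2$,
$$|f(\pi-\alpha)|=|f(\alpha)|=\tfrac12|f(2\alpha)| .$$
Thus $\sup|f|\le\frac12\sup|f|$, and $f=0$.

**Step 2: the induction hypothesis.** Let $d\ge3$ and fix a unit vector $u$. Consider three functions of a polyhedral cone $F\subset u^\perp$:
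$$\mu(F),\qquad \mu(F+\mathbb Ru),\qquad \int_{\langle x,u\rangle>0}\mu(F+\mathbb R_+x)\,dx .$$
Each satisfies the hypotheses of the proposition in $u^\perp$.

* They are valuations. The sum $u^\perp\oplus\mathbb Rx$ is direct, so adding $\mathbb Ru$ or $\mathbb R_+x$ preserves unions and intersections.
* They are bounded and Borel, the third by Fubini's theorem. Indeed, for $F\ne\{0\}$ the unit vectors of $F+\mathbb R_+x$ are the normalizations of the nonzero vectors $(1-t)q+tx$ with $q\in F\cap\mathbb S^{d-1}$ and $t\in[0,1]$. So $F+\mathbb R_+x$ is continuous in $(F,x)$, and $F+\mathbb Ru$ is a union of two such cones.
* They are invariant, because a rotation of $u^\perp$ extends to a rotation of $\mathbb R^d$ fixing $u$.
* They vanish on subspaces, the third by (1).

By induction, all three are zero, for every $u$. A cone $C$ containing the line $\mathbb Ru$ equals $(C\cap u^\perp)+\mathbb Ru$. We have therefore shown that
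$$\mu(C)=0\quad\text{if }\dim C<d\text{ or }C\text{ contains a line}, \tag{2}$$
$$\int_{\langle x,u\rangle>0}\mu(F+\mathbb R_+x)\,dx=0\quad\text{if }F\subset u^\perp . \tag{3}$$

**Step 3: a cylinder is the cone plus its shadows.** Let $C$ be a $d$-dimensional polyhedral cone with facets $F_1,\dots,F_m$ and outer unit normals $u_1,\dots,u_m$. Let $x$ be a unit vector orthogonal to no $u_i$. Let $x_i$ be whichever of $\pm x$ satisfies $\langle x_i,u_i\rangle>0$. Then
$$C+\mathbb Rx\;=\;C\,\cup\,\bigcup_{i=1}^m\,(F_i+\mathbb R_+x_i), \tag{4}$$
and the pieces on the right have pairwise disjoint interiors.

To see this, take $y\in C+\mathbb Rx$, and let $p$ be the point of the interval $C\cap(y+\mathbb Rx)$ nearest to $y$. If $y\notin C$, the segment from $p$ to $y$ leaves $C$ at $p$. So for some $i$ we have $p\in F_i$ and $\langle y-p,u_i\rangle>0$, which gives $y\in F_i+\mathbb R_+x_i$. This proves (4).

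Conversely, suppose $y=q+tx_i$ with $q\in F_i$ and $t\ge0$. The ray $q+\mathbb R_+x_i$ meets $C$ only at $q$, so $q=p$. Hence the $i$th shadow $F_i+\mathbb R_+x_i$ meets $C$ only in $F_i$, and for $j\ne i$ it meets the $j$th shadow only inside $(F_i\cap F_j)+\mathbb Rx$. Both sets have dimension less than $d$.

Now apply $\mu$ to (4). By (2) and Lemma 2,
$$0=\mu(C)+\sum_{i=1}^m\mu(F_i+\mathbb R_+x_i)$$
for almost every $x\in\mathbb S^{d-1}$. Integrating over $x$ and using (3),
$$0=\mu(C)+2\sum_{i=1}^m\int_{\langle x,u_i\rangle>0}\mu(F_i+\mathbb R_+x)\,dx=\mu(C).$$
Together with (2), this gives $\mu=0$. ∎

**Proof of Theorem 1.** By (F2), the valuation $\mu-\sum_k\mu(L_k)v_k$ is continuous and invariant, and it vanishes on subspaces. It is bounded by compactness. By Proposition 3 it vanishes on polyhedral cones, and by density it vanishes on all cones. Evaluation on $L_k$ shows that the coefficients are unique. ∎

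## 3. Sets in an open hemisphere

Spherical convex sets contained in an open hemisphere correspond to *pointed* cones, those containing no line. Proposition 3 does not ask for continuity, so it also gives the companion result of [Kn1, WW] for these sets. The extension formula in the proof is the one used in [WW].

**Corollary 4.** *Let $d\ge2$. Every continuous $SO(d)$-invariant valuation $\mu$ on the pointed cones in $\mathbb R^d$ is a unique linear combination of $v_0,\dots,v_d$. It has a unique extension to a valuation on $\mathcal C_d$, and this extension is continuous and $O(d)$-invariant.*

*Proof.* Every valuation on pointed cones, or on all cones, satisfies
$$\mu(C)=\mu(C\cap H^+)+\mu(C\cap H^-)-\mu(C\cap H)$$
for each linear hyperplane $H$. Applying this to the $d$ coordinate hyperplanes gives
$$\mu(C)=\sum_Q(-1)^{d-\dim Q}\mu(C\cap Q),$$
where $Q$ runs over the $3^d$ products of factors $\mathbb R_+$, $-\mathbb R_+$ and $\{0\}$. Each $Q$ is pointed. So the right side defines a valuation $\bar\mu$ on $\mathcal C_d$, and it is the only valuation extending $\mu$. By uniqueness, $\bar\mu$ is $SO(d)$-invariant.

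The cones contained in $Q$ form a compact set, so $\bar\mu$ is bounded. It is also Borel. Indeed, the Borel sets of $\mathcal C_d$ are generated by the closed sets $\{C:C\cap A\neq\emptyset\}$ with $A\subset\mathbb S^{d-1}$ closed, and the map $C\mapsto C\cap Q$ pulls each such set back to another one.

Proposition 3 now gives $\bar\mu=\sum_k\bar\mu(L_k)v_k$ on polyhedral cones. The identity passes to pointed cones by (F1) and the continuity of $\mu$. It then passes to all cones by uniqueness of the extension. The same uniqueness and (F2) show that the coefficients are unique. ∎

## Appendix: a second proof, by the maximum principle

Nothing above depends on this appendix, and it uses more analysis than Section 2. I include it because its mechanism differs from that of all the proofs mentioned so far: *an invariant valuation is harmonic along the orbits of $GL(d)$.*

We use Hopf's strong maximum principle [GT, Theorem 3.5]. It says that if $(a_{pq})$ is a continuous field of positive definite matrices on a connected open subset of $\mathbb R^N$, then a $C^2$ solution of $\sum a_{pq}\partial_p\partial_qf=0$ that attains its maximum or minimum is constant.

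Let $\mu$ be a continuous $SO(d)$-invariant valuation on $\mathcal C_d$ that vanishes on subspaces. As before, it suffices to show that $\mu=0$.

**Smoothing.** This standard step is also used in [Kn1]. Let $\rho$ be a smooth probability density on $d\times d$ matrices $B$, supported near $I$ and depending only on the Frobenius norm of $B-I$. Then
$$\mu_\rho(C)=\int\mu(BC)\rho(B)\,dB$$
satisfies the same hypotheses as $\mu$, and it tends to $\mu(C)$ as the support of $\rho$ shrinks. Moreover,
$$\mu_\rho(AC)=|\det A|^{-d}\int\mu(BC)\rho(BA^{-1})\,dB .$$
So we may assume that $f_C(A)=\mu(AC)$ is smooth on $GL(d)$, with derivatives continuous in $C$. Let $g_C$ and $h_C$ be its differential and its Hessian at $I$.

**The valuation property gives a differential equation.** Take any basis $e_1,\dots,e_d$. Let $E_{ij}$ map $e_j$ to $e_i$ and the other basis vectors to $0$. Put
$$\Omega(C)=\sum_{i,j}h_C(E_{ij},E_{ji}).$$
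This is the second-order part of the Casimir operator of $GL(d)$. It does not depend on the basis, since $(E_{ij})$ and $(E_{ji})$ are dual bases for the form $\operatorname{tr}(XY)$. Also, $\Omega$ is a continuous valuation.

Let $C$ be simplicial. Choose the basis so that $e_1,\dots,e_k$ generate $C$, fix $i$ and $j$, and put $C_{s,t}=(I+sE_{ij}+tE_{ji})C$ for small $s,t\ge0$. If $i=j$ or $\max(i,j)>k$, this cone depends on at most one of $s$ and $t$. Otherwise, in the coordinates of the basis,
$$C_{s,t}=\{y\in C: y_i\ge sy_j,\ y_j\ge ty_i\},$$
so $C_{s,0}\cup C_{0,t}=C$ and $C_{s,0}\cap C_{0,t}=C_{s,t}$. In all cases,
$$\mu(C_{s,t})=\mu(C_{s,0})+\mu(C_{0,t})-\mu(C).$$
Hence the mixed derivative $h_C(E_{ij},E_{ji})$ is zero, and $\Omega$ vanishes on simplicial cones.

It follows that $\Omega$ vanishes on every polyhedral cone, by induction on the dimension of the cone: triangulate it and apply Lemma 2 in its span. By continuity, $\Omega=0$.

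**Invariance makes the equation elliptic.** Now take the basis orthonormal. For $N=E_{ij}-E_{ji}$ with $i<j$, the function $f_C(e^{tN})$ is constant in $t$. Differentiating twice gives
$$h_C(N,N)=-g_C(N^2)=g_C(E_{ii}+E_{jj}).$$
Sum over $i<j$. The right sides add up to $(d-1)g_C(I)$, which is zero because dilations fix $C$. Expanding the left sides gives
$$\sum_{i,j}h_C(E_{ij},E_{ij})=\Omega(C)=0 .$$
Since $f_C(XA)=f_{AC}(X)$, applying this to the cone $AC$ yields
$$\sum_{i,j}D^2f_C(A)(E_{ij}A,E_{ij}A)=0\qquad(\det A>0).$$
The $E_{ij}A$ form a basis of the space of matrices. So this equation is elliptic, and Hopf's principle applies to it.

**Conclusion.** By compactness, choose $C$ maximizing $|\mu|$. Then $f_C$ has a global extremum at $I$, so it is constant on the connected set $\{\det A>0\}$.

If $C$ is a subspace, then $\mu(C)=0$. Otherwise write $C=L+C'$, where $L=C\cap(-C)$ and $C'=C\cap L^\perp$ is pointed and nonzero. Choose a unit vector $u\in L^\perp$ with $\langle u,y\rangle>0$ for all $y\in C'\setminus\{0\}$. As $t\to\infty$, the cones $(I+tuu^{\mathsf T})C$ converge to $L+\mathbb R_+u$. So $\mu(C)=\mu(L+\mathbb R_+u)=0$ by (1).

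In both cases $\max|\mu|=0$. ∎
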